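\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\T}{{\cal T}}
\newcommand{\Src}{{\cal S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{{\rm TT}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large The Mass Lost by a Bounded Wave-Emitting Body}\\
{\large in Exact General Relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The change in the Tolman integral of a bounded source is determined over a complete history, without truncating the field equations. Smooth global solutions are constructed that obey the dominant energy condition, are exactly static in the past, emit a prescribed weak burst of gravitational waves and settle to a new static state. The integral falls by the energy given by linearized theory, with a relative error of the order of the compactness of the body. Eddington's rate for spinning rods is recovered. By repeating the burst, a body is shown to be able to lose any fraction of its mass less than one, with no incoming radiation and no ejection of matter.
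\end{abstract}

PACS numbers: 04.20.Cv, 04.20.Ex, 04.30.-w

\section{Introduction}

Eddington remarked that certain gravitational waves travel with ``the speed of thought'' \cite{edd}. He meant ripples in the coordinates, and he went on to compute the energy that genuine waves remove from a spinning rod. Doubts about the reality of such a loss have been long-lived, since gravitational energy has no tensorial density. There is, however, one test on which all parties agree. A static body is disturbed by an internal agency and returns to a static state, and its masses before and after are compared. Pirani posed the question in this form for a body that is spherical at both ends (see the quotation in \cite{ct}).

Cooperstock proposed that energy resides only where $T^{ik}\neq0$, so that the two masses should be equal \cite{coop}. Cooperstock and Tieu \cite{ct} examined this hypothesis by computing the rate of change of the Tolman integral \cite{tol} for Eddington's rod at one instant. One term was left undetermined. They pointed out that a decisive answer requires the whole history of a source with an imposed energy-momentum tensor. They also asked whether non-linear effects might halt the loss before it becomes appreciable.

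The existing answers are conditional or perturbative. Bondi and his collaborators, and Sachs, showed that the mass decreases in any radiating solution of a certain asymptotic form \cite{bondi}, but did not show that a material source produces one. Bonnor found the expected loss in the second approximation, in the work closest in aim to ours, and with Rotenberg he found tails that persist after the source has stopped \cite{bonnor}. The expansion of Blanchet and Damour \cite{bd} extends such calculations to all orders as a formal series. The lack of error estimates in approximate treatments was stressed in \cite{ehlers}. The return of a radiating fluid to equilibrium has been studied through the structure of its equations \cite{herrera}. The global radiative solutions of \cite{chr,ck,ks,hintz} contain no matter. We know of no previous existence theorem for a bounded body that passes from rest to rest by emitting gravitational waves.

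In this paper we prove such a theorem and evaluate the change in the Tolman integral with an error bound. We then show that the loss can accumulate until an arbitrarily small part of the mass remains. This second result lies beyond any fixed order of perturbation about the initial state.

The main obstacle is that the tails must be followed for an infinite time. Our device is to arrange that, after the burst, the field outside the body is \textit{exactly} that of a perturbed black hole. The stability theorems of Klainerman and Szeftel, with Giorgi and Shen \cite{ks}, and of Hintz \cite{hintz} then control it. The black hole is afterwards discarded and replaced by matter, whose $T^{ik}$ is read off from the metric in the manner of Synge \cite{synge}. We also borrow the gluing method of Corvino, Schoen, Chru\'sciel and Delay \cite{glue}, in the form given by Mao, Oh and Tao \cite{mot}. The final mass is bracketed between a horizon area and a Bondi energy by Penrose's argument \cite{penrose}, which An and He have carried out for perturbed Kerr spacetimes \cite{anhe}.

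We state the problem and the results in Sec.~\ref{s:problem}. The solutions are constructed in Sec.~\ref{s:formalism}. In Sec.~\ref{s:tolman} we find the final mass and apply the result to spinning rods. Repeated emission is treated in Sec.~\ref{s:repeat}, and Sec.~\ref{s:summary} discusses the consequences and the limitations. The technical steps are proved in the Appendix.

\section{The Energy Problem for a Complete History}\label{s:problem}

We set $G=c=1$ and use the signature $(-+++)$. Latin indices run from 0 to 3 and Greek indices from 1 to 3. We write $\T^{ik}=\sqrt{-g}\,T^{ik}$, and $T[g]$ or $\T[g]$ for the source that the field equations assign to a metric $g$. The Tolman integral is
\begin{equation}\label{tolman}
E_T(t)=\int\left(\T^\alpha_\alpha-\T^0_0\right)dV .
\end{equation}
For a static body it equals the total mass \cite{tol}. We denote by $S_m$ the Schwarzschild metric of mass $m$, with area radius $r$. Components refer to the associated Cartesian coordinates unless stated otherwise.

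The end states will be bodies of radius 4. Fix a smooth non-increasing function $\rho(r)$, constant for $r\le3$, positive for $r<4$ and zero for $r\geq4$. Normalize it so that $q(r)=4\pi\int_0^r\rho\, s^2ds$ has $q(4)=1$. For small $m$ let
\begin{equation}\label{body}
b_m=-e^{2\Phi}dt^2+\frac{dr^2}{1-2mq/r}+r^2d\Omega^2,\qquad
\Phi'=\frac{mq}{r(r-2mq)},\quad \Phi(\infty)=0 .
\end{equation}
This is an Einstein cluster \cite{cluster}. It has energy density $m\rho$, no radial pressure, and tangential pressure $\frac12 m\rho\, r\Phi'$. It equals $S_m$ for $r\ge4$, and $E_T=m$.

The disturbance is specified by any smooth symmetric tensor $\tau^{ik}$ with $\partial_k\tau^{ik}=0$ and compact support in $0<t<t_0$, $r<1$. To prevent the body from acquiring spin or recoil, we require $\tau$ to be unchanged by the half-turns about the three coordinate axes. We call any field with this property \textit{invariant}. The half-turns and the identity form a group of order four.

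In linearized theory, $\tau$ radiates the energy \cite{weinberg}
\begin{equation}\label{W}
W=\frac1{2\pi^2}\int\left|\hat\tau^{\TT}(|{\bf k}|,{\bf k})\right|^2d^3k,\qquad
\hat\tau(\omega,{\bf k})=\int e^{i(\omega t-{\bf k\cdot x})}\tau\,dt\,dV,
\end{equation}
where TT denotes the transverse traceless spatial part. Let $h$ be the retarded linear field of $\tau$. Its news in the direction ${\bf n}$ is $N_1=4\partial_u\int\tau^{\TT}(u+{\bf n\cdot y},{\bf y})\,d^3y$, and $(\partial_t^2-\nabla^2)h^{\TT}=16\pi\tau^{\TT}$. Parseval's theorem therefore gives
\begin{equation}\label{W2}
W=\frac1{32\pi}\int|N_1|^2du\,d\Omega
=\frac1{64\pi}\int\left(|\partial_th^{\TT}|^2+|\nabla h^{\TT}|^2\right)dV ,
\end{equation}
the last integral being taken at any $t>t_0$. For now $W$ is only a number determined by $\tau$.

\medskip
\noindent\textbf{Result A.} \textit{Given $\tau$, there are constants $m_0,C>0$ with the following property. For each $m_-\in(0,m_0)$ there is $\ep_0\in(0,m_-]$ such that, whenever $m_-\le m\le m_0$ and $|\ep|\le\ep_0$, the Einstein equations have a smooth solution containing a world tube $-\infty<t<\infty$, $r\le5$, for which:}
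\begin{enumerate}
\item[(i)] \textit{$T^{ik}$ obeys the dominant energy condition and vanishes outside the body $r<4$. Future null infinity is complete.}
\item[(ii)] \textit{For $t\le0$ the metric is $b_m$ throughout space. In particular there is no incoming radiation.}
\item[(iii)] \textit{For $0\le t\le t_0$, $\;|T^{ik}-T^{ik}[b_m]-\ep\tau^{ik}|\le Cm|\ep|$.}
\item[(iv)] \textit{As $t\to\infty$, the metric in the tube converges with all derivatives to a static body $b_M$.}
\item[(v)] \textit{The Tolman integral passes from $m$ to $M$, and}
\begin{equation}\label{main}
\left|\,m-M-\ep^2W\,\right|\le C\,m\,\ep^2 .
\end{equation}
\end{enumerate}

When $W>0$ we decrease $m_0$ so that $Cm_0\le W/2$. Then $M<m$ for $\ep\ne0$.

\medskip
\noindent\textbf{Result B.} \textit{Let $W>0$ and $0<M_*<m\le m_0$. Let $\delta>0$ and an integer $n$ be given. There is a smooth solution that equals $b_m$ throughout space for $t\le0$, obeys the dominant energy condition and is empty outside the body $r<4$, and that has a later epoch of duration $1/\delta$ in which the metric on $r\le1/\delta$ is within $\delta$ of $b_{M_*}$ in $C^n$.}

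\medskip
The solution in Result B is produced by finitely many copies of the burst $\ep\tau$, each obeying (\ref{main}). It is constructed up to the end of the final epoch, together with the causal past of that epoch.

\section{Formalism to Follow the Source from Rest to Rest}\label{s:formalism}

We first build an auxiliary metric with the desired exterior, paying no attention to energy conditions inside. Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le1/4$ and $\zeta=1$ for $r\ge1/2$. With $\eta$ the Minkowski metric, put
\begin{equation}\label{pk}
p_m=\eta+\zeta\,(S_m-\eta),\qquad k_m=b_m-p_m .
\end{equation}
Both depend smoothly on $m$ and $k_m$ vanishes for $r\ge4$. We work with $p_m$ and add $k_m$ at the end.

\subsection{The Emission Phase}\label{s:emit}

A source cannot be imposed freely, since it must be conserved in its own field. Let $\hat g$ be an invariant background metric and $\Src^{ik}$ an invariant trial density supported in $r\le1$. We seek a source $\T^{ik}=\Src^{ik}+\sigma^{ik}$, with $\sigma^{0\alpha}=0$ and $\sigma$ supported in $r\le1$. The conservation law $\partial_k\T^{ik}+\Gamma^i_{jk}\T^{jk}=0$ becomes
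\begin{equation}\label{cons}
\partial_t\sigma^{00}=F^0,\qquad \partial_\beta\sigma^{\alpha\beta}=F^\alpha,\qquad
F^i=-\partial_k\Src^{ik}-\Gamma^i_{jk}\T^{jk}.
\end{equation}
An invariant force density has no resultant force or torque. It can therefore be balanced by a stress confined to the same ball,
\begin{equation}\label{stress}
\sigma^{\alpha\beta}=(B_1F)^{\alpha\beta},
\end{equation}
where $B_1$ is the linear operator described in Sec.~\ref{a:bog}. We couple these equations to
\begin{equation}\label{reduced}
R_{ik}-\nabla_{(i}H_{k)}=8\pi\left(T_{ik}-\tfrac12g_{ik}T\right),\qquad
H^i=g^{jk}\left(\Gamma^i_{jk}-\hat\Gamma^i_{jk}\right).
\end{equation}
In Sec.~\ref{a:evol} we show that this system is well posed near flat space and that $H=0$. Its solutions thus satisfy the full field equations.

Take $\hat g=p_m$ and $\Src=\T[p_m]+\ep\tau$, with $g=p_m$ and $\sigma=0$ for $t\le0$. Put $t_1=t_0+4$. For all $(m,\ep)$ near $(0,0)$, of either sign, we obtain an invariant solution $g^{\rm I}$ on $t\le t_1+1$ that depends smoothly on $(m,\ep)$. It is a vacuum solution for $r\ge1$. It equals $p_m$ when $\ep=0$, and also in the region $r\ge1+2t$.

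For $m=0$ we have $F=O(\ep^2)$ and $\sigma=O(\ep^2)$, so that
\begin{equation}\label{first}
g^{\rm I}=\eta+\ep h+O(\ep^2)\qquad(m=0).
\end{equation}
By Huygens' principle, $h$ vanishes near $t=t_1$ for $r<3$.

\subsection{The Passage to Infinite Time}\label{s:hole}

At $t=t_1$ we remove the auxiliary source. In Sec.~\ref{a:glue} we construct smooth invariant \textit{vacuum} initial data that agree with those of $g^{\rm I}$ for $r\ge2$ and with those of a Schwarzschild metric $S_\mu$ for $r\le1$. The mass $\mu$ is a smooth function of $(m,\ep)$ near $(0,0)$. For $\ep=0$ the data are those of $S_m$, so $\mu(m,0)=m$.

Now let $m>0$. Inside $r<1/8$, where the geometry is exactly $S_\mu$, we bend the slice so that it crosses the future horizon and ends at $r=m$. As $\ep\to0$ the resulting data tend to those of $S_m$ with all derivatives, and they coincide with them for $r\ge r_*=1+2t_1$. We can therefore apply the following known results.

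\medskip
\noindent\textbf{Stability theorem.} \textit{Fix $m$, $r_*$, an integer $n$ and $\delta>0$. Consider smooth vacuum data on a horizon-crossing slice of $S_m$ that equal the data of $S_m$ for $r\ge r_*$ and are sufficiently close to them in a Sobolev norm of sufficiently high order. Their development $g^{\rm V}$ has a complete future null infinity, and there are Kerr parameters $(M,a)$ within $\delta$ of $(m,0)$ such that:}
\begin{enumerate}
\item[(S1)] \textit{On the shell $1/8\le r\le6$, $g^{\rm V}$ remains within $\delta$ of $S_m$ in $C^n$ for all future time and converges to the Kerr metric} \cite{ks}.
\item[(S2)] \textit{The convergence holds with all derivatives on every bounded range of $r$} \cite[Theorem 1.1]{hintz}.
\item[(S3)] \textit{The event horizon is smooth and approaches that of the Kerr metric} \cite{horizon,hintz}.
\item[(S4)] \textit{$M$ is the final Bondi mass. In the rest frame of the final Kerr metric the Bondi energy tends to $M$, and the Coulomb part of the curvature at null infinity tends uniformly to its constant Kerr value} \cite[Secs.\ 3.4 and 3.8 of the first paper]{ks}.
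\end{enumerate}

The cited papers use different coordinates. Their values of $M$ and $|a|$ agree because they describe the late geometry of the same horizon. In Sec.~\ref{a:charts} we join their coordinates to each other and to ours, and we show that \textit{invariance forces $a=0$}. Rescaling to unit mass shows that the smallness required of $\ep$ is uniform for $m_-\le m\le m_0$.

\subsection{Restoring the Body}\label{s:fill}

Near $t=t_1$ we write $g^{\rm V}$ in the gauge $H=0$ relative to $S_m$, with the initial lapse and shift of $g^{\rm I}$ for $r\geq2$. By uniqueness, $g^{\rm V}=g^{\rm I}$ for $r\ge3$ and $t_1\le t\le t_1+1/4$. Now cut out the black hole by setting
\begin{equation}\label{cut}
g^{\rm II}=\eta+\zeta\,(g^{\rm V}-\eta)
\end{equation}
in the tube, and retain the whole of the vacuum development outside it. Let $\tilde g$ equal $g^{\rm I}$ for $t\le t_1$ and $g^{\rm II}$ for $t\ge t_1+1/4$, with a smooth convex interpolation in between. Then $\tilde g$ is smooth, is a vacuum solution outside $r=3$, and converges to $p_M$.

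Let $\lambda(t)$ pass from $m$ to $M$ during $t_1\le t\le t_1+1$ by a fixed smooth step. The physical metric is
\begin{equation}\label{phys}
g=\tilde g+k_{\lambda(t)} .
\end{equation}
It equals $b_m$ for $t\le0$, tends to $b_M$, and is a vacuum solution for $r\ge4$.

The delicate place for the energy condition is the surface, where the density tends to zero. Put
$$
\Delta=\|\tilde g-p_m\|_{C^2(r\le5)}+\|\lambda-m\|_{C^2}.
$$
In Sec.~\ref{a:dec} we prove an estimate that is uniform up to the surface:
\begin{equation}\label{dust}
T_{ik}[g]=m\rho(r)\left[\delta^0_i\delta^0_k+O\!\left(m+\Delta/m\right)\right].
\end{equation}
Choose $m_0$ small, and then $\ep_0$ so small that $\Delta/m$ is small, as (S1) permits. Future causal vectors $X,Y$ with $X^0=Y^0=1$ have bounded components. Hence $T_{ik}X^iY^k\ge m\rho/2\ge0$, which is the dominant energy condition.

This proves (i), (ii) and (iv). For $t\le t_1$, $T^{ik}[g]$ is smooth in $(m,\ep)$ and equals $T^{ik}[b_m]$ at $\ep=0$. By (\ref{first}) its $\ep$-derivative at $(0,0)$ is $\tau^{ik}$. Taylor's theorem and $|\ep|\le m$ give (iii). By (ii) and (iv), $E_T=m$ for $t\le0$ and $E_T\to M$. It remains to find $M$.

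\section{The Change in the Tolman Integral}\label{s:tolman}

The constants in the stability theorem depend on $m$ and are of no use for (\ref{main}). We avoid them by placing $M$ between two quantities that are determined in a finite retarded time and are smooth in $(m,\ep)$ near $(0,0)$. All the error terms in Secs.~\ref{s:upper} and \ref{s:lower} are uniform in both parameters.

\subsection{The Bound from Null Infinity}\label{s:upper}

Take the part $r\ge2$ of the slice $t=t_1$, which the gluing left untouched. Beyond $r_*$, bend it upwards within the exactly Schwarzschild region until it meets future null infinity, as in \cite{cw,glue}. With $z=1/r$ and retarded time $u$,
$$
z^2S_m=-(z^2-2mz^3)\,du^2+2\,du\,dz+d\Omega^2
$$
is smooth in $(z,m)$ at $z=0$. We thus have hyperboloidal vacuum data that are smooth up to null infinity, depend smoothly on $(m,\ep)$, and are flat at $(0,0)$.

Friedrich's conformal field equations reduce to a symmetric hyperbolic system that is regular at null infinity \cite{friedrich}. For small $(m,\ep)$ the solution therefore exists, and depends smoothly on the parameters, on any given compact part of the flat domain of dependence. This domain includes null infinity for $u<t_1-2=t_0+2$, while $N_1$ is supported in $-1\le u\le t_0+1$.

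Continue the initial Schwarzschild rest frame along the generators of null infinity. This requires only ordinary differential equations, so the news $N$ in that frame is smooth in $(m,\ep)$. It vanishes for $\ep=0$. By (\ref{first}),
$$
N=\ep N_1+O\big(|\ep|(m+|\ep|)\big)\qquad\text{for } u\le u_1=t_0+\tfrac32 .
$$
The Bondi--Sachs loss law \cite{bondi} and (\ref{W2}) give the Bondi energy at $u_1$:
\begin{equation}\label{EB}
E_B(u_1)=m-\frac1{32\pi}\int_{u\le u_1}|N|^2du\,d\Omega
=m-\ep^2W+O\big(\ep^2(m+|\ep|)\big).
\end{equation}
The same law, which does not require full peeling \cite{ck}, shows that the energy in this frame cannot increase later. By (S4), the limiting four-momentum has length $M$, so its energy in any frame is at least $M$. Hence
\begin{equation}\label{upper}
M\le E_B(u_1)\le m .
\end{equation}

\subsection{The Bound from the Auxiliary Horizon}\label{s:lower}

For small $\ep$, the event horizon of $g^{\rm V}$ cuts the initial slice near $r=2m$, where the geometry is exactly $S_\mu$. The spheres $r<2\mu$ are trapped, so the cut encloses them. Radial projection of the cut onto $r=2\mu$ does not increase area, and so its area is at least $16\pi\mu^2$. The area of the horizon does not decrease \cite{he}, and by (S3) with $a=0$ it tends to $16\pi M^2$. Therefore
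\begin{equation}\label{lower}
\mu(m,\ep)\le M .
\end{equation}
By (\ref{upper}) and (\ref{lower}), $\mu(m,\ep)\le m=\mu(m,0)$ for small $\ep$ of either sign. Thus $\partial_\ep\mu(m,0)=0$ for small $m>0$, and by continuity for $m=0$.

Since $\mu$ is smooth, it suffices to compute the second derivative at $m=0$, where $\mu=\mu_2\ep^2+O(\ep^3)$. This is the second variation of Brill and Deser \cite{brill}. Let $(\gamma,K)$ be the glued data on $r\ge1/2$, before the slice is bent. The first variation of the unglued data vanishes for $r<3$, so the gluing has no effect at first order. Hence
$$
\gamma_{\alpha\beta}=\delta_{\alpha\beta}+\ep h_{\alpha\beta}+O(\ep^2),\qquad K_{\alpha\beta}=\ep\kappa_{\alpha\beta}+O(\ep^2),
$$
where $(h,\kappa)$ are the data of the linear wave, supported in $3\le r\le r_*$.

Integrate the constraint $\sqrt\gamma\,\big(R[\gamma]-|K|^2+(\tr K)^2\big)=0$ over $r\ge1/2$. At order $\ep^2$, the terms linear in the second-order metric form a divergence. Its flux is zero at large $r$ and $16\pi\mu_2$ at $r=1/2$. After integration by parts in the remaining terms,
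\begin{multline}\label{second}
-16\pi\mu_2=\int\Big[\,|\kappa|^2-(\tr\kappa)^2+\tfrac14|\nabla h|^2-\tfrac12|\operatorname{div}h|^2\\
+\tfrac12\operatorname{div}h\cdot\nabla\tr h-\tfrac14|\nabla\tr h|^2\,\Big]dV .
\end{multline}
Take the Fourier transform, and let $L$ denote the direction of ${\bf k}$ and $A$ the transverse directions. The linearized constraints state that $h_{AA}=0$, $\kappa_{AA}=0$ and $\kappa_{AL}=0$. The components $h_{AL}$, $h_{LL}$ and $\kappa_{LL}$ then cancel from (\ref{second}), leaving $|\kappa^{\TT}|^2+\frac14|\nabla h^{\TT}|^2$. Since $\kappa^{\TT}=\frac12\partial_th^{\TT}$, (\ref{W2}) gives $\mu_2=-W$. By Taylor's theorem in $\ep$,
\begin{equation}\label{mu}
\mu(m,\ep)=m-\ep^2W+O\big(\ep^2(m+|\ep|)\big).
\end{equation}

The bounds (\ref{EB}) and (\ref{mu}) agree. Since $\mu\le M\le E_B(u_1)$ and $|\ep|\le m$, we obtain (\ref{main}). This completes the proof of Result A.

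\subsection{The Eddington Rods}

An internal agency cannot spin up a rod without spinning something else the opposite way. We therefore take two equal smoothed rods on the $z$-axis, at heights $\pm d$, turning through angles $\pm\theta$. They are drawn out of a spherical reservoir $\nu_0$, spun up, allowed to make many steady turns, stopped, and returned to the reservoir.

Let $\nu(s,{\bf x})$ and $J^\alpha(s,{\bf x})$ be a smooth invariant density and current that describe this process inside $r<1$, with $\partial_s\nu+\partial_\alpha J^\alpha=0$. Let $\Sigma^{\alpha\beta}$ be any smooth invariant stress of compact support there with $\partial_\beta\Sigma^{\alpha\beta}=-\partial_sJ^\alpha$. The operator $B_1$ supplies one. For a speed parameter $v$, the tensor
$$
\tau^{00}=\nu(vt,{\bf x})-\nu_0,\qquad \tau^{0\alpha}=vJ^\alpha(vt,{\bf x}),\qquad
\tau^{\alpha\beta}=v^2\Sigma^{\alpha\beta}(vt,{\bf x})
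$$
is an admissible disturbance.

Put $|{\bf k}|=vw$ in (\ref{W}) and expand $e^{-i{\bf k\cdot x}}$. We have $2\int\tau^{\alpha\beta}dV=\partial_t^2\int\tau^{00}x^\alpha x^\beta dV$, and the TT projection averages to $2/5$ on trace-free tensors. This gives Einstein's formula
\begin{equation}\label{quad}
W=\frac15\int\dddot Q_{\alpha\beta}\dddot Q_{\alpha\beta}\,dt+O(v^6),\qquad
Q_{\alpha\beta}=\int\tau^{00}\left(x^\alpha x^\beta-\tfrac13r^2\delta_{\alpha\beta}\right)dV,
\end{equation}
in which the integral is of order $v^5$.

Let $I$ be the moment of inertia of each thin rod, including the factor $\ep$. During steady rotation, $\theta=\omega t$, the varying components are $\ep Q_{11}=-\ep Q_{22}=I\cos2\omega t$. Each rod then contributes to $\ep^2W$ at the mean rate
\begin{equation}\label{rate}
\frac12\cdot\frac25\,(8I\omega^3)^2\cdot\frac12=\frac{32}{5}I^2\omega^6 .
\end{equation}
The starting and stopping phases add an amount independent of the number of turns. We conclude from (\ref{main}) that \textit{the exact decrease of the Tolman integral, per rod and per unit running time, is Eddington's value}. The relative error tends to zero when we let $m\to0$ (with $0<|\ep|\le\ep_0$), then $v\to0$, and then the number of turns tend to infinity.

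The term left undetermined in \cite{ct} is $\frac12\,\partial_t^3\int\T^{00}r^2dV$. By (ii) and (iv), the second derivative of this moment vanishes in the past and tends to zero in the future. Whatever value the term has at an instant, its contribution over the complete history is exactly zero.

\section{Repeated Emission}\label{s:repeat}

We now prove Result B. The body never becomes exactly static, so Result A cannot simply be applied again. We show that the remnants of earlier bursts can be made harmless by waiting.

Fix $\ep\ne0$ admissible for all masses in $[M_*/2,m_0]$, and write $M=f(m)$ for the final mass in Result A. We say that a sequence of metrics $g_j$ \textit{approaches} $p_m$ if the following conditions hold. Each $g_j$ is smooth and invariant on a slab $-1\le t\le0$, $r\le L_j$, and is a vacuum solution for $r\ge1/2$. Moreover $L_j\to\infty$, and $g_j\to p_m$ with all derivatives on compact sets.

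We claim that \textit{for large $j$, such metrics can be continued from $t=-1$ through one burst so that, on later slabs, they approach $p_{f(m)}$}.

To begin the burst, let $\psi(t)$ equal 1 near $t=-1$ and 0 for $t\ge-1/2$. Solve (\ref{cons})--(\ref{reduced}) with
$$
\hat g=\psi g_j+(1-\psi)p_m,\qquad \Src=\psi\,\T[g_j]+(1-\psi)\,\T[p_m]+\ep\tau ,
$$
and with $g=g_j$, $\sigma=0$ near $t=-1$. As $j\to\infty$, $\hat g$ and $\Src$ tend to those of Sec.~\ref{s:emit}. By Sec.~\ref{a:evol}, the solutions exist on any given truncated cone $r\le L-2t$, $t\le t_1+1$ containing the tube, and converge there to $g^{\rm I}$. By Sec.~\ref{a:glue}, their glued data converge on compact sets, with all derivatives, to the data of $g^{\rm V}$.

Next evolve these vacuum data in the wave gauge relative to $g^{\rm V}$. By Cauchy stability \cite{he}, the solutions exist for large $j$ on any given compact subset of the development of $g^{\rm V}$, and converge to $g^{\rm V}$ there. They are invariant by uniqueness.

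By Sec.~\ref{a:charts}, $g^{\rm V}$ contains late slabs, as long and as wide as we please, on which it is arbitrarily close to $S_{f(m)}$ in coordinates where the half-turns have their standard form. Take the compact subset to contain such a slab and the shell $1/8\le r\le6$ up to that time. Let the slab recede and grow sufficiently slowly with $j$. Join the coordinates as in Sec.~\ref{a:charts}, and cut out the hole and interpolate as in Sec.~\ref{s:fill}. After a time translation and a rotation, the resulting metrics approach $p_{f(m)}$. This proves the claim. Throughout the cycle they differ in the tube from the metric $\tilde g$ of a single burst by an amount that tends to zero in $C^2$.

Start with the constant sequence $g_j=p_m$, and put $m^{(0)}=m$ and $m^{(l+1)}=f(m^{(l)})$. By (\ref{main}), each step lowers the mass by between $\ep^2W/2$ and $3\ep^2W/2$. There is therefore a first $l=\ell$ with $m^{(\ell)}\le M_*$, and
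\begin{equation}\label{secular}
m-m^{(\ell)}=\ell\,\ep^2\big(W+O(m)\big),\qquad 0\le M_*-m^{(\ell)}\le\tfrac32\ep^2W .
\end{equation}
Apply the claim $\ell$ times. Then add $k_{\lambda(t)}$ as in (\ref{phys}), letting $\lambda$ step from $m^{(l)}$ to $m^{(l+1)}$ in the corresponding cycle.

For large $j$, (\ref{dust}) applies in each cycle with $m^{(l)}$ in place of $m$, so the dominant energy condition holds throughout. On the last slab, whose duration and radius we take to be $1/\delta$, the metrics converge to $b_{m^{(\ell)}}$. Choosing first $\ep$ small and then $j$ large proves Result B.

The point of the argument is that $\ep$, and hence the number of bursts, is fixed \textit{before} the waiting times are chosen. This is possible because (S2) gives decay for the exact solution at a fixed amplitude.

\section{Summary and Concluding Discussions}\label{s:summary}

We have carried out the test proposed in \cite{ct} with solutions of the full field equations. A static body is disturbed from within, emits gravitational waves and nothing else, and approaches a static state of the same kind. Its Tolman mass is then smaller, by the traditional amount to leading order. The answer to Pirani's question is that the mass need not be the same as before. No pseudotensor enters the statement, and the two masses can be read from the orbits of test particles around the body.

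Several questions deserve comment.

1. \textit{Could a further localized term restore the conservation of the energy of the source?}

It could not. Consider any quantity that is computed from the fields in the body, is continuous under smooth convergence, and equals the mass for the static bodies (\ref{body}). It may involve accelerations or higher derivatives. In Result A it starts at $m$ and tends to $M<m$. The localization hypothesis is therefore incompatible with the conservation of energy for sources obeying the dominant energy condition.

2. \textit{Must non-linear effects make the loss level off?}

Not as a consequence of the field equations and this energy condition. By (\ref{secular}), the loss remains proportional to the number of bursts, with relative error $O(m)$, until any assigned fraction of the mass is gone. Our bursts are widely separated, and we have not treated a rod that spins freely for ever.

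3. \textit{What has been assumed about the source?}

As in the problem proposed in \cite{ct}, its motion is imposed. We require a smooth, conserved, bounded source obeying the dominant energy condition, but no constitutive law. After the burst the body carries small decaying stresses, fixed by the construction, which respond to the tail. The disturbance must be invariant and weak. In particular the rods must be light compared with the body that houses them, and we have no explicit value for $\ep_0$.

4. \textit{How far into the future do the results extend?}

Result A is global. The final epoch of Result B is arbitrarily long but finite, and we have not proved that this solution continues for all time. Both results rest on the stability theorem quoted in Sec.~\ref{s:hole}. The recent preprint \cite{hintz} supplies convergence of all derivatives, which we use in Result B. With \cite{ks,horizon} alone, Result A holds with any fixed finite number of derivatives in (iv).

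\section{Appendix}

\subsection{Solving Divergence Equations Within a Region}\label{a:bog}

We use the following operators of Bogovskii type \cite[Sec.\ 2.2]{mot}. Let $U$ be a ball or the annulus $1<r<2$. There are linear operators $B_1$ and $B_2$, taking vector fields and functions supported in $\overline U$ to symmetric tensors supported in $\overline U$, such that
\begin{align*}
\partial_\beta(B_1F)^{\alpha\beta}&=F^\alpha &&\text{if $F$ is $L^2$-orthogonal to translations and rotations},\\
\partial_\alpha\partial_\beta(B_2f)^{\alpha\beta}&=f &&\text{if $f$ is $L^2$-orthogonal to $1,x,y,z$}.
\end{align*}
Both $B_j$ and $[\partial_\alpha,B_j]$ are bounded from $H^n$ to $H^{n+j}$ for every $n$.

By averaging over the half-turns, we may assume that they preserve invariance. The average of a translation field, a rotation field or a linear function is zero. For invariant $F$ and $f$, the only remaining condition is therefore $\int f\,dV=0$.

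\subsection{The Evolution Equations}\label{a:evol}

Equation (\ref{stress}) is linear in the stress:
$$
\sigma^{\alpha\beta}+\big(B_1[\Gamma^{\,\cdot}_{\gamma\delta}\sigma^{\gamma\delta}]\big)^{\alpha\beta}
=-\big(B_1[\partial_k\Src^{\cdot\, k}+\Gamma^{\,\cdot}_{jk}\Src^{jk}+\Gamma^{\,\cdot}_{00}\sigma^{00}]\big)^{\alpha\beta}.
$$
If $\sup_{r\le1}|\Gamma|$ is small, the operator on the left is invertible in $L^2$. If also $\Gamma\in H^n$ with $n\ge3$, it is an injective compact perturbation of the identity on $H^n$ tensors supported in the ball, and so is invertible there too. Thus $\sigma^{\alpha\beta}\in H^n$ is a smooth function of $(g,\partial_tg,\sigma^{00})\in H^{n+1}\times H^n\times H^n$ and of the trial source. Because $B_1$ gains a derivative, the higher norms are bounded inductively with no further smallness assumption.

What remains is the quasilinear wave system (\ref{reduced}), with a lower-order source in $H^n$, coupled to the ordinary differential equation $\partial_t\sigma^{00}=F^0$ in $H^n$. The usual energy estimates apply. The non-local term involves only the ball $r\le1$, so the estimates also hold on truncated cones with spacelike sides that contain this ball.

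We obtain uniqueness and persistence of smoothness. Moreover, if a solution with small $\Gamma$ exists on a finite time interval, then so do the solutions for nearby data and nearby $(\hat g,\Src)$. They depend continuously on these in $C^\infty$, and smoothly on parameters. The construction takes place within the invariant fields. In Sec.~\ref{s:emit} the reference solution is flat space.

By Sec.~\ref{a:bog}, the solution satisfies (\ref{cons}), so $\nabla_kT^{ik}=0$. The Bianchi identity applied to (\ref{reduced}) then gives $\nabla^k\nabla_kH_i+R_i{}^kH_k=0$. At early times $g=\hat g$ and $H=0$. Hence $H=0$ throughout.

\subsection{Gluing in a Schwarzschild Interior}\label{a:glue}

Describe initial data $(\gamma,K)$ by the pair
$$
D=(e,\pi),\qquad e=(\gamma-\delta)-\delta\,\tr(\gamma-\delta),\qquad \pi=K-\delta\,\tr K,
$$
with Euclidean traces. The vacuum constraints take the form
$$
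{\cal C}(D)=(\partial_\alpha\partial_\beta e^{\alpha\beta},\ \partial_\beta\pi^{\alpha\beta})+{\cal N}(D)=0 .
$$
Here ${\cal N}$ vanishes quadratically at $D=0$ and is a smooth map from a neighbourhood of zero in $H^{n+2}\times H^{n+1}$ to $H^n$. We fix $n\ge2$.

Let $D$ be small invariant data on $1\le r\le3$, and let $D_\mu$ be the static data of $S_\mu$. Let $\chi(r)$ be smooth, equal to 1 for $r\le4/3$ and to 0 for $r\ge5/3$. Let $X$ be the space of invariant pairs $\phi=(f,F)\in H^n$ supported in $1\le r\le2$, and $X_0$ the subspace on which $\int f\,dV=0$. With $B\phi=(B_2f,B_1F)$, consider
\begin{equation}\label{glueeq}
{\cal C}\big(\chi D_\mu+(1-\chi)D+B\phi\big)-(1-\chi)\,{\cal C}(D)=0,\qquad(\phi,\mu)\in X_0\times\mathbb R .
\end{equation}
The left side is a smooth map into $X$. For vacuum $D$, the equation says that the glued data satisfy the constraints.

At $(\phi,\mu,D)=0$, the derivative with respect to $(\phi,\mu)$ is $\phi+\mu\phi_0$, where $\phi_0=(f_0,0)$ is the linearized constraint operator applied to $\chi\,\partial_\mu D_\mu$. Gauss' theorem gives $\int f_0\,dV=-16\pi$. The derivative is therefore an isomorphism onto $X$. The implicit function theorem yields a unique small solution $(\phi,\mu)$, depending smoothly on $D$. For $D=D_m$, uniqueness gives $(\phi,\mu)=(0,m)$.

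Higher regularity follows as in \cite[Theorem 1.3]{mot}. Take difference quotients of (\ref{glueeq}) and commute them through $B$. The highest derivative of $\phi$ occurs once with coefficient one, and otherwise only inside ${\cal N}$, with a small coefficient that does not depend on the order of differentiation. It can therefore be absorbed. Each higher norm of $\phi$ is thus bounded in terms of higher norms of $D$. Smooth data give smooth $\phi$, and by interpolation the map $D\mapsto\phi$ is continuous in $C^\infty$.

\subsection{Joining Coordinates, and the Vanishing of the Spin}\label{a:charts}

Consider a vacuum metric that is close in $C^n$, with $n$ large, to a Schwarzschild or slowly rotating Kerr metric on a compact part of the exterior. Its Weyl tensor has a simple eigenvalue, whose eigenbivector determines a timelike two-plane. Let $U$ be the future unit vector in that plane orthogonal to the gradient of the modulus of the eigenvalue. The Riemannian metric $g_{ik}+2U_iU_k$ is defined without reference to coordinates, and it is uniformly equivalent to the Euclidean metric in any chart of the kind considered.

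The transition map between two such charts therefore has bounded first derivatives. The transformation law of the connection bounds the higher ones. By the Arzel\`a--Ascoli theorem, as the errors tend to zero the transition map approaches an isometry of the model metric. Compose one chart with this isometry. The transition is then close to the identity and can be cut off over a unit time interval. This joins the charts with a small error in $C^{n-1}$. We use this procedure near the initial slice, where ordinary Cauchy stability applies, and again at a late time to pass from the coordinates of (S1) to those of (S2).

Now let $\iota$ be one of the three half-turns. By uniqueness it extends to an isometry of $g^{\rm V}$ that preserves the orientations of space and time. Follow a point $P(t)$ at fixed spatial coordinates on $r=1$. Its image $\iota P(t)$ starts in the shell and has the same curvature invariants, so by (S1) it stays in $1/2<r<2$. The times of $P$ and $\iota P$ differ by a bounded amount. Otherwise one point would lie in the chronological future of the other, and applying $\iota$ again would produce a closed timelike curve.

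Translate the coordinates by times $s_j\to\infty$, and let $\iota_j$ represent $\iota$ in the translated chart. By the bounds above and (S2), a subsequence converges on compact subsets of the exterior to an isometry $\iota_\infty$ of the final Kerr metric. The limits form an action of the four-element group.

No $\iota_\infty$ is the identity. If it were, $\Psi_j=\frac12({\rm id}+\iota_j)$ would be injective on a fixed ball for large $j$. Since $\Psi_j\circ\iota_j=\Psi_j$, the isometry $\iota$ would be the identity on an open set, and hence everywhere.

The limit metric thus has three distinct isometries of order two that preserve both orientations. For $a\ne0$, the isometries preserving both orientations form the group $\mathbb R\times SO(2)$, which has only one element of order two. Hence $a=0$.

For Schwarzschild the corresponding group is $\mathbb R\times SO(3)$. After a rotation, the $\iota_\infty$ are the standard half-turns. The maps
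$$
\Theta_j=\tfrac14\sum_\iota\iota_\infty^{-1}\circ\iota_j ,
$$
with the sum over the four group elements, tend to the identity and satisfy $\Theta_j\circ\iota_j=\iota_\infty\circ\Theta_j$. They are the late invariant coordinates used in Sec.~\ref{s:repeat}.

\subsection{The Energy Condition at the Surface}\label{a:dec}

Since $T_{ik}[b_m]=m\rho\,(\delta_i^0\delta_k^0+O(m))$, (\ref{dust}) will follow from
\begin{equation}\label{diff}
\big|T_{ik}[\tilde g+k_\lambda]-T_{ik}[b_m]\big|\le C\rho\,\Delta .
\end{equation}
For $r\le3$ this is immediate. There $\rho$ is a positive constant, and the two metrics differ by $O(\Delta)$ in $C^2$.

For $3\le r\le4$ we use polar coordinates, in two patches. Only the $tt$ and $rr$ components of $k_\lambda$ are non-zero. Because $\rho$ is non-increasing,
$$
0\le1-q(r)=4\pi\int_r^4\rho\,s^2ds\le C\rho(r),\qquad q'(r)\le C\rho(r).
$$
By (\ref{body}), both $(k_\lambda)_{rr}$ and the difference between $\Phi'$ and its Schwarzschild value equal $\lambda(1-q)$ times a smooth function of $(\lambda,r,q)$. The potentials agree at $r=4$.

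Let ${\cal K}_\lambda$ be the list of the components of $k_{\lambda(t)}$ and of their derivatives up to second order, \textit{omitting} $\partial_r^2k_{rr}$. The preceding bounds give
$$
|{\cal K}_m|\le Cm\rho,\qquad |{\cal K}_\lambda-{\cal K}_m|\le C\rho\,\|\lambda-m\|_{C^2}.
$$
The omitted derivative contains $\rho'$, which is not bounded by a multiple of $\rho$. It does not, however, occur in the curvature of any metric, since it could contribute only to $R_{rrrr}=0$.

Hence $T[\tilde g+k_\lambda]-T[\tilde g]=Z({\cal J},{\cal K}_\lambda)$, where ${\cal J}$ lists $\tilde g$ and its first two derivatives, $Z$ is smooth, and $Z({\cal J},0)=0$. In this layer $T[\tilde g]=0$ and $p_m=S_m$. With ${\cal J}_m$ the corresponding list for $S_m$, the left side of (\ref{diff}) is
$$
\big|Z({\cal J},{\cal K}_\lambda)-Z({\cal J}_m,{\cal K}_m)\big|
\le C\big(|{\cal K}_\lambda-{\cal K}_m|+|{\cal K}_m|\,|{\cal J}-{\cal J}_m|\big)\le C\rho\,\Delta ,
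$$
as required.

\end{document}
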